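\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Tcal}{\mathscr{T}}
\newcommand{\Pcal}{\mathscr{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{The least norm of an arithmetic derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11J97; Secondary: 11H06, 11N36}
\keywords{Arithmetic derivative, $abc$ Conjecture, Geometry of Numbers, large sieve}

\begin{abstract}
For coprime positive integers $a+b=c$, Pasten's Small Derivatives Conjecture asks for an arithmetic derivative that is additive on this equation, has non-zero Wronskian, and has norm below $c^\eta$ for a fixed $\eta<1$. We determine the least possible norm unconditionally, up to an additive error of $\sqrt{c\log c}$. It follows that the $abc$ Conjecture gives every exponent $\eta>1/2$, where the previous range was $\eta>3/4$. The value $1/2$ cannot be lowered if there are infinitely many Mersenne primes, or if Schinzel's Hypothesis holds. Without any hypothesis we show that no exponent below $7/20$ is possible, by finding primes $p,q$ for which $q-p^2$ is divisible by a very large prime power.
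\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Arithmetic derivatives}
We work with the derivatives on $\Z$ introduced by Pasten \cite{Pasten}. A \emph{derivation} $\psi$ assigns an integer $\psi(\xi_p)$ to each prime $p$, in such a way that $\|\psi\|=\sup_p|\psi(\xi_p)|$ is finite. For a positive integer $n$ one puts
$$
\dd^\psi n=n\sum_{p|n}\frac{v_p(n)}{p}\,\psi(\xi_p).
$$
This map obeys the Leibniz rule. When every $\psi(\xi_p)$ equals $1$ it is the classical arithmetic derivative, which we write as $n'$.

By a \emph{triple} we mean coprime positive integers $a,b,c$ with $a+b=c>2$, and we write $R=\rad(abc)$. Let $\Tcal(a,b)$ be the group of derivations supported on the primes dividing $abc$ that satisfy $\dd^\psi a+\dd^\psi b=\dd^\psi c$. On this group the \emph{Wronskian} is
\begin{equation}\label{EqnW}
W^\psi=a\,\dd^\psi b-b\,\dd^\psi a=a\,\dd^\psi c-c\,\dd^\psi a .
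\end{equation}
The subject of this paper is the quantity
$$
\lambda(a,b)=\min\{\|\psi\| : \psi\in\Tcal(a,b),\ W^\psi\neq0\}.
$$

\subsection{The Small Derivatives Conjecture}
Every triple has one even term and two odd terms. Call it \emph{exceptional} if its odd terms are $1$ and a prime. Conjecture 3.9 of \cite{Pasten} reads as follows.

\begin{conjecture}[Small Derivatives Conjecture]\label{ConjSDC}
For some $\eta<1$, the inequality $\lambda(a,b)<c^\eta$ fails for only finitely many non-exceptional triples.
\end{conjecture}

The critical exponent in this problem is
$$
\eta_0=\limsup_{c\to\infty}\frac{\log\lambda(a,b)}{\log c}\qquad(\text{over non-exceptional triples}),
$$
and the conjecture says that $\eta_0<1$.

We say that \emph{$abc$ holds with exponent $M$} if $c<R^M$ for all but finitely many triples. Oesterl\'e's $abc$ Conjecture asserts this for some $M$, and the Masser--Oesterl\'e $abc$ Conjecture asserts it for every $M>1$. Pasten proved that Conjecture \ref{ConjSDC} gives $abc$ with any exponent $M>1/(1-\eta)$. His main theorem \cite[Theorem 4.5]{Pasten} is a converse: if $abc$ holds with an exponent $1<M<2$, then
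\begin{equation}\label{EqnOld}
\eta_0\le 1-\frac{2-M}{4M}.
\end{equation}
In particular, the Masser--Oesterl\'e conjecture gives $\eta_0\le 3/4$.

\subsection{Main results}
Theorem \ref{ThmFormula} shows unconditionally that every triple satisfies
$$
\Lambda(a,b)\le\lambda(a,b)\le\Lambda(a,b)+\sqrt{c\log c},
$$
where $\Lambda(a,b)$ is a rational number given in closed form by \eqref{EqnLambda}. From this we deduce, in Theorem \ref{ThmUpper}, that $abc$ with an exponent $1<M<2$ gives
$$
\eta_0\le 1-\frac{2-M}{2M},
$$
which doubles the saving in \eqref{EqnOld}. Thus \emph{the Masser--Oesterl\'e conjecture implies $\eta_0\le1/2$.} We also treat all $M>1$: the exponent $1-1/(2M)$ is valid apart from the triples whose odd terms are $1$ and a prime power $q^s$ with $s<2M$. This leads to exact equivalences with Oesterl\'e's conjecture (Corollary \ref{CoroEquiv}).

In the opposite direction, Proposition \ref{PropHalf} shows that $\eta_0\ge 1/2$ follows from any one of several standard conjectures on primes, such as the infinitude of Mersenne primes. Theorem \ref{ThmLower} gives
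$$
\eta_0\ge 7/20\ \text{ unconditionally},\qquad \eta_0\ge 3/8\ \text{ under GRH}.
$$
As far as we know, no positive lower bound for $\eta_0$ was available before.

Two things are not proved here. The first is the inequality $\eta_0\ge1/2$ without a hypothesis on primes; Proposition \ref{PropShape} describes the very restricted triples that such a proof would have to produce. The second is a derivation of Conjecture \ref{ConjSDC}, with its original exceptional set, from $abc$ with an exponent $M\ge2$; Corollary \ref{CoroEquiv} identifies exactly what is missing.

\subsection{Remarks on earlier work}
Laniewski and M\"uller \cite{LM} computed the set of values of the Wronskian on $\Tcal(a,b)$ and its norm as a linear form. Lemma \ref{LemmaLM} and the lower bound $\Lambda(a,b)\le\lambda(a,b)$ are theirs. They record $3/4$ as the exponent known to follow from the $abc$ Conjecture. Hu and Luan \cite{HL} study the successive minima of a larger lattice, with a different norm, in connection with $abc$ and the Subspace Theorem. Our upper bound combines Pasten's use of the two largest successive minima \cite[Theorems 2.8 and 4.5]{Pasten} with a rounding argument in the kernel of the Wronskian.

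The proof of Theorem \ref{ThmLower} is analytic. It follows the pattern of the work of Balog \cite{Balog} and Harman \cite{HarmanSqrt} on $\sqrt p$ modulo one, and uses a minorant in the style of \cite{HarmanBook}. We average over power moduli, as Baier and Zhao do in \cite{BZ}, by means of Zhao's large sieve \cite{Zhao}.

A proof of the Masser--Oesterl\'e conjecture has recently been announced \cite{OpenAI}. We have not examined it and we do not use it. Granting it, our results give $7/20\le\eta_0\le1/2$ outright.

\section{The least norm of a derivation}

\subsection{Notation}
For a given triple, $N$ denotes the even term and $m$ the least prime dividing the product of the two odd terms. We write $\omega$ for the number of distinct prime factors and $\tau$ for the number of divisors. Note that $\prod_{p|abc}v_p(abc)\le\tau(abc)=c^{o(1)}$.

The group $\Tcal(a,b)$ is cut out by one non-trivial linear equation in the $\omega(abc)$ unknowns $\psi(\xi_p)$, so it has rank $r=\omega(abc)-1$. The norm and the Wronskian extend to $\Tcal(a,b)\otimes\R$.

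Put $g_1=0$ and $g_n=\gcd\{nv_p(n)/p : p|n\}$ for $n>1$. Define
\begin{equation}\label{EqnLambda}
\Delta=\frac{\gcd(cg_ag_b,\ bg_ag_c,\ ag_bg_c)}{\gcd(g_a,g_b,g_c)},\qquad
\Lambda(a,b)=\frac{\Delta}{\min\{(ab)',(ac)',(bc)'\}}.
\end{equation}
We abbreviate $\lambda(a,b)$ and $\Lambda(a,b)$ to $\lambda$ and $\Lambda$.

\subsection{The values of the Wronskian}
The next lemma restates \cite[Lemma 4.1 and Proposition 4.4]{LM}. We include a short proof.

\begin{lemma}[Laniewski--M\"uller]\label{LemmaLM}
The Wronskian maps $\Tcal(a,b)$ onto $\Delta\Z$. The least norm of an element $\phi\in\Tcal(a,b)\otimes\R$ with $W^\phi=\Delta$ is $\Lambda$.
\end{lemma}
\begin{proof}
As $a,b,c$ are pairwise coprime, the vector $(\dd^\psi a,\dd^\psi b,\dd^\psi c)$ for $\psi\in\Tcal(a,b)$ runs over all $(g_ax,g_by,g_cz)$ with $x,y,z\in\Z$ and $g_ax+g_by=g_cz$. With $h=\gcd(g_a,g_b,g_c)$, the solutions $(x,y,z)$ are generated by $(-g_b,g_a,0)/h$, $(g_c,0,g_a)/h$ and $(0,g_c,g_b)/h$. The corresponding Wronskians are $cg_ag_b/h$, $-bg_ag_c/h$ and $ag_bg_c/h$. This proves the first claim.

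For real $\phi$, additivity together with $W^\phi=\Delta$ means that
$$
\Big(\frac{\dd^\phi a}{a},\frac{\dd^\phi b}{b},\frac{\dd^\phi c}{c}\Big)=\Big(t,\ t+\frac{\Delta}{ab},\ t+\frac{\Delta}{ac}\Big)\quad\text{for some }t\in\R .
$$
Under the sole condition $\|\phi\|\le X$, the three numbers $\dd^\phi n/n$ for $n=a,b,c$ range independently over the intervals $[-Xn'/n,Xn'/n]$. So $t$ has to lie in three given intervals, which is possible exactly when they meet pairwise. Since $\frac1{ab}-\frac1{ac}=\frac1{bc}$, these conditions are $\Delta\le X(ab)'$, $\Delta\le X(ac)'$ and $\Delta\le X(bc)'$.
\end{proof}

\begin{lemma}[Size of $\Lambda$]\label{LemmaSize}
Let $H=\max\{2c,mN\}/R$. Then
$$
\frac{H}{2\log_2c}\le\Lambda\le\tau(abc)\,H .
$$
Moreover $H\le cm/R$, and $H=N/\rad(N)$ if the odd terms are $1$ and a prime power.
\end{lemma}
\begin{proof}
The integer $n/\rad(n)$ divides both $n$ and $\dd^\psi n$. By \eqref{EqnW}, it follows that $abc/R$ divides $\Delta$.

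For $n>1$ write $g_n=\gamma_n\, n/\rad(n)$. The numbers $\rad(n)/p$ for $p|n$ have no common factor, so $\gamma_n$ divides $\prod_{p|n}v_p(n)$. If $a,b>1$, the numerator of $\Delta$ is
$$
\frac{abc}{R}\gcd\big(\rad(c)\gamma_a\gamma_b,\ \rad(b)\gamma_a\gamma_c,\ \rad(a)\gamma_b\gamma_c\big),
$$
and this divides $\gamma_a\gamma_b\gamma_c\,abc/R$. If $a=1$ the numerator is $\gamma_b\gamma_c\,abc/R$, and the case $b=1$ is symmetric. Hence
$$
abc/R\le\Delta\le\tau(abc)\,abc/R .
$$

Let $x,y,z$ be the three terms in some order, and let $p$ be the least prime factor of $xy$. Then $1/p\le(xy)'/(xy)\le(2\log_2c)/p$. So $abc/(xy)'$ lies between $zp/(2\log_2c)$ and $zp$. We have $p=m$ when $z=N$, and $p=2$ otherwise. Thus the largest value of $zp$ is $\max\{2c,mN\}$, and the bounds for $\Lambda$ follow.

The inequality $H\le cm/R$ is clear. If the odd terms are $1$ and $m^s$, then $R=m\,\rad(N)$ and $mN\ge3(c-1)\ge2c$.
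\end{proof}

\subsection{Bounding the norm}
We use Siegel's lemma in the form of Bombieri and Vaaler \cite[Theorem 2]{BV}. For a non-zero $\mathbf a\in\Z^{r+1}$, it gives $r$ linearly independent integer solutions of $\mathbf a\cdot\mathbf x=0$ such that the product of their maximum norms is at most the Euclidean norm of $\mathbf a$. The following is a slightly sharper form of \cite[Theorem 2.6]{Pasten}.

\begin{lemma}\label{LemmaSiegel}
There are linearly independent $\psi_1,\dots,\psi_r\in\Tcal(a,b)$ with
$$
1\le\|\psi_1\|\le\dots\le\|\psi_r\|\qquad\text{and}\qquad\prod_{i=1}^r\|\psi_i\|\le c\log c .
$$
\end{lemma}
\begin{proof}
The coefficients of the equation defining $\Tcal(a,b)$ are $\pm nv_p(n)/p$ for $n=a,b,c$ and $p|n$. Those belonging to $n$ have Euclidean norm at most $n'$. If $p$ is the least prime factor of $n$, then $n'\le c\log c/(p\log p)$. Only one term is even, and $(2\log2)^{-2}+2(3\log3)^{-2}<1$.
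\end{proof}

\begin{theorem}[The least norm]\label{ThmFormula}
Every triple, exceptional or not, satisfies
$$
\Lambda(a,b)\le\lambda(a,b)\le\Lambda(a,b)+\sqrt{c\log c}.
$$
\end{theorem}
\begin{proof}
The lower bound is immediate from Lemma \ref{LemmaLM}. For the upper bound put $D=c\log c$. We may assume that $\lambda>\sqrt D$.

Take $\psi_1,\dots,\psi_r$ from Lemma \ref{LemmaSiegel}. For $i<r$ we have $\|\psi_i\|^2\le\|\psi_i\|\,\|\psi_r\|\le D<\lambda^2$, so $W^{\psi_i}=0$. The Wronskian is a non-zero linear form on $\Tcal(a,b)\otimes\R$. Therefore $\psi_1,\dots,\psi_{r-1}$ span its kernel, and $W^{\psi_r}\ne0$. In particular $\|\psi_r\|\ge\lambda$, whence $\prod_{i<r}\|\psi_i\|\le\sqrt D$.

By Lemma \ref{LemmaLM} there are $\psi\in\Tcal(a,b)$ and $\phi\in\Tcal(a,b)\otimes\R$ with $W^\psi=W^\phi=\Delta$ and $\|\phi\|=\Lambda$. Write $\phi=\psi+\sum_{i<r}t_i\psi_i$ with $t_i\in\R$, and replace each $t_i$ by a nearest integer. The result lies in $\Tcal(a,b)$ and has Wronskian $\Delta$, so
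$$
\lambda\le\Lambda+\frac12\sum_{i<r}\|\psi_i\|.
$$
If $r=1$ the sum is empty. If $r\ge2$, repeated use of $x+y\le1+xy$ for $x,y\ge1$ bounds the sum by $r-2+\sqrt D$. Each of $a,b,c$ has at most one prime factor above $\sqrt c$, so $r-2=\omega(abc)-3\le\sqrt c\le\sqrt D$. The theorem follows.
\end{proof}

\section{Small derivatives from the $abc$ Conjecture}

\subsection{The exponent}

\begin{theorem}\label{ThmUpper}
Assume that $abc$ holds with exponent $M>1$.
\begin{itemize}
\item[(i)] We have $\lambda(a,b)\le c^{1-1/(2M)+o(1)}$ for the triples whose odd terms are not $1$ and $q^s$ with $q$ prime and $s<2M$.
\item[(ii)] If $M<2$, then $\eta_0\le\frac32-\frac1M=1-\frac{2-M}{2M}$.
\end{itemize}
In particular, the Masser--Oesterl\'e conjecture implies Conjecture \ref{ConjSDC} for every $\eta>1/2$.
\end{theorem}
\begin{proof}
Theorem \ref{ThmFormula} and Lemma \ref{LemmaSize} give
$$
\lambda\le c^{o(1)}\big(cm/R+c^{1/2}\big).
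$$
Suppose that the product of the odd terms has two distinct prime factors. Then $m\le R^{1/2}$, so $cm/R\le c^{1-1/(2M)}$ for large $c$.

Otherwise the odd terms are $1$ and $m^s$. Then $m\le c^{1/s}$, so $cm/R\le c^{1+1/s-1/M}$ for large $c$. This exponent is at most $1-1/(2M)$ if $s\ge2M$. It is at most $3/2-1/M$ if $s\ge2$, that is, if the triple is not exceptional.

Both claims follow, since $1/2\le1-1/(2M)\le3/2-1/M$.
\end{proof}

\subsection{Exact equivalences}
Theorem \ref{ThmFormula} and Lemma \ref{LemmaSize} show that, for $\eta\ge1/2$, the bound $\eta_0\le\eta$ is equivalent to the $abc$-type inequality
$$
\max\{2c,mN\}\le R\,c^{\eta+o(1)}
$$
for non-exceptional triples. There is no loss in the exponent. For Oesterl\'e's conjecture we obtain the following.

\begin{corollary}\label{CoroEquiv}
\begin{itemize}
\item[(i)] Oesterl\'e's conjecture holds if and only if there are $\eta<1$ and $s_0\ge1$ such that $\lambda(a,b)<c^\eta$ for all but finitely many triples whose odd terms are not $1$ and $q^s$ with $q$ prime and $s\le s_0$.
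\item[(ii)] Conjecture \ref{ConjSDC} holds if and only if Oesterl\'e's conjecture holds and, for each $s\ge2$, there is $\delta_s>0$ with $\rad(q^s\pm1)>q^{\delta_s}$ for all large primes $q$.
\end{itemize}
\end{corollary}
\begin{proof}
(i) One direction is Theorem \ref{ThmUpper}(i). Conversely, $\lambda\ge c/(R\log_2c)$ by Theorem \ref{ThmFormula} and Lemma \ref{LemmaSize}, so $\lambda<c^\eta$ gives $R\ge c^{1-\eta-o(1)}$. The omitted triples satisfy $R\ge2q\ge c^{1/s_0}$.

(ii) If the odd terms are $1$ and $q^s$, then $N=q^s\pm1$ and $\Lambda=c^{o(1)}N/\rad(N)$. By Theorem \ref{ThmFormula}, the condition involving $\delta_s$ is therefore equivalent to $\limsup\log\lambda/\log c<1$ on the triples of this shape with the given $s$. Now apply (i).
\end{proof}

\subsection{Triples near the exponent $1/2$}
Let $P_1>\dots>P_{r-1}$ be the prime factors of $R/(2m)$, with $P_1=1$ if $r=1$. The next result refines the argument of \cite[Lemma 4.4]{Pasten}.

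\begin{proposition}\label{PropShape}
For every triple there is an index $1\le i\le r$ with
\begin{equation}\label{EqnShape}
\lambda^i\le2\tau(abc)\,c\log c\cdot\frac{mP_1\cdots P_{i-1}}{R}.
\end{equation}
Assume the Masser--Oesterl\'e conjecture, and consider a sequence of non-exceptional triples with $c\to\infty$ and $\lambda=c^{1/2+o(1)}$. Then each of them either satisfies $R\le c^{o(1)}mP_1$, or has odd terms $1,q^2$ with $q$ prime and $\rad(N)\le q^{1+o(1)}$.
\end{proposition}
\begin{proof}
Take $\psi_1,\dots,\psi_r$ from Lemma \ref{LemmaSiegel}. Define $i$ so that $\psi_{r-i+1}$ is the first of them with non-zero Wronskian. Then $\lambda^i\prod_{h\le r-i}\|\psi_h\|\le c\log c$.

If $\psi\in\Tcal(a,b)$ has $W^\psi=0$, then $\dd^\psi a/a=\dd^\psi b/b=\dd^\psi c/c$. Comparing denominators, $p$ divides $v_p(abc)\psi(\xi_p)$ for every $p|abc$. Moreover, such a $\psi$ vanishes if it is supported on $\{2,m\}$, because these two primes divide different terms and neither divides the third.

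Hence $\psi_1,\dots,\psi_{r-i}$ remain independent when restricted to $P_1,\dots,P_{r-1}$. Expanding a non-zero minor, we find distinct primes $p_h$ in this list with $\psi_h(\xi_{p_h})\ne0$ for $h\le r-i$. So $\|\psi_h\|\ge p_h/v_{p_h}(abc)$, and
$$
\prod_{h\le r-i}\|\psi_h\|\ge\frac{R}{2\tau(abc)\,mP_1\cdots P_{i-1}} .
$$
This proves \eqref{EqnShape}.

If $\lambda=c^{1/2+o(1)}$, then \eqref{EqnShape} forces $i\le2$ for large $c$, and $i=2$ gives the first alternative. If $i=1$, then $c^{1-o(1)}\le R\le mc^{1/2+o(1)}$, so $m\ge c^{1/2-o(1)}$. When the odd terms have a second prime factor we have $P_1>m$, and the first alternative holds again. Otherwise the odd terms are $1$ and $m^2$, and $\rad(N)=R/m\le c^{1/2+o(1)}$.
\end{proof}

\section{Lower bounds for the exponent}

\subsection{The exponent $1/2$}

\begin{proposition}\label{PropHalf}
Each of the following statements implies $\eta_0\ge1/2$.
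\begin{itemize}
\item[(i)] There is an infinite sequence of primes $q$ with $\min\{\rad(q-1),\rad(q+1)\}=q^{o(1)}$.
\item[(ii)] There are infinitely many primes $q$ such that $(q^2+1)/2$ is prime.
\end{itemize}
Together with the Masser--Oesterl\'e conjecture, either one gives $\eta_0=1/2$.
\end{proposition}
\begin{proof}
In case (i), take the triple $(1,q^2-1,q^2)$. Here $N/\rad(N)\ge(q\pm1)/\rad(q\pm1)$ for both signs. So Theorem \ref{ThmFormula} and Lemma \ref{LemmaSize} give $\lambda\ge c^{1/2-o(1)}$.

In case (ii), take the triple $(1,q^2,2p)$ with $p=(q^2+1)/2$. Additivity reads
$$
2q\,\psi(\xi_q)=2\psi(\xi_p)+p\,\psi(\xi_2).
$$
If $\psi(\xi_2)\ne0$, then $\|\psi\|\ge p/(2q+2)$. If $\psi(\xi_2)=0$ and $\psi\ne0$, then $\psi(\xi_p)$ is a non-zero multiple of $q$. Hence $\lambda\ge(q-1)/4$.
\end{proof}

Statement (i) holds if there are infinitely many Mersenne primes. It also holds if the least prime congruent to $1$ modulo $2^n$ is $2^{n+o(n)}$. Statement (ii) is a case of Schinzel's Hypothesis H. For the triples in (ii) one computes $\Lambda=1$, so under that hypothesis the error term of Theorem \ref{ThmFormula} is sharp up to a factor $O(\sqrt{\log c})$.

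\subsection{An unconditional bound}

\begin{theorem}\label{ThmLower}
We have $\eta_0\ge7/20$. Under the Generalized Riemann Hypothesis for Dirichlet $L$-functions (GRH), we have $\eta_0\ge3/8$.
\end{theorem}

In particular, Conjecture \ref{ConjSDC} is false for small $\eta$, so the Masser--Oesterl\'e conjecture cannot be reached by letting $\eta$ tend to $0$. The triples in the proof have the form $(p^2,q-p^2,q)$. They come from the following result, which is proved in Section \ref{SecPrimes}. Let $\Pcal$ be the set of primes in $(x^{1/2}/2,x^{1/2}]$.

\begin{proposition}\label{PropPrimes}
Fix an integer $k\ge3$. Let $\theta=7/10$, or assume GRH and let $\theta=3/4$. Put $Q=x^{\theta/(k+1)}$. For every large $x$ there is a prime $\ell\in(Q,2Q]$ such that
$$
\#\{(p,q) : p\in\Pcal,\ q\text{ prime},\ x<q<2x,\ q\equiv p^2 \bmod \ell^k\}\gg_k\frac{x^{3/2}}{Q^k(\log x)^2}.
$$
\end{proposition}

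\begin{proof}[Proof of Theorem \ref{ThmLower}]
Take $\ell$ as in the proposition and put $X=Q^{k/2-1}<x^{3/8}$. Call $p\in\Pcal$ \emph{bad} if there are integers $(u,v)\ne(0,0)$ with
$$
|u|,|v|\le X\qquad\text{and}\qquad v\equiv2pu \bmod\ell^{k-1}.
$$
In that case $u\ne0$, because $X<\ell^{k-1}$. Write $2pu=v+\ell^{k-1}w$. Since $|2pu|>X$, we have $0<|w|\le3x^{1/2}X/Q^{k-1}$. So there are $O(x^{1/2}X^2/Q^{k-1})=O(x^{1/2}/Q)$ possible pairs $(v,w)$.

For each such pair, $v+\ell^{k-1}w$ is a non-zero integer of absolute value less than $x/4$. It therefore has at most one prime factor in $\Pcal$. Thus there are $O(x^{1/2}/Q)$ bad primes, and they account for $O(x^{3/2}/Q^{k+1})$ of the pairs in Proposition \ref{PropPrimes}. For large $x$, some pair $(p,q)$ remains in which $p$ is not bad.

The triple $(a,b,c)=(p^2,q-p^2,q)$ is not exceptional. Let $\psi\in\Tcal(a,b)$ have $W^\psi\ne0$, and put $u=\psi(\xi_p)$ and $v=\psi(\xi_q)$. By \eqref{EqnW} we have $(u,v)\ne(0,0)$. Also $v-2pu=\dd^\psi b$ is divisible by $\ell^{k-1}$, since $\ell^k$ divides $b$. As $p$ is not bad,
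$$
\|\psi\|>X=x^{\theta(k-2)/(2k+2)}.
$$
Since $x<c<2x$, we get $\eta_0\ge\theta(k-2)/(2k+2)$. Let $k\to\infty$.
\end{proof}

\section{Primes congruent to the square of a prime}\label{SecPrimes}

We now prove Proposition \ref{PropPrimes}. Throughout, $\ell$ is a prime in $(Q,2Q]$ and $\chi$ is a character modulo $\ell^k$. The principal character is $\chi_0$. The map $\chi\mapsto\chi^2$ is two-to-one, and $\ell^k>3x^{1/2}$ for large $x$. Implied constants may depend on $k$. Put
$$
B(\chi)=x^{-1/4}\sum_{p\in\Pcal}\chi(p)^2 .
$$

\subsection{The conditional case}
Assume GRH, let $\theta=3/4$, and take any $\ell$. For $\chi\ne\chi_0$ we have $\sum_{x<q<2x}\chi(q)\ll x^{1/2}(\log x)^2$. By orthogonality, $\sum_\chi|B(\chi)|^2\ll\varphi(\ell^k)$. Detect the congruence with characters and apply Cauchy--Schwarz. The non-principal characters contribute $O(x^{3/4}(\log x)^2)$ to the count. The principal character contributes
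$$
\gg x^{3/2}Q^{-k}(\log x)^{-2}=x^{3/4}Q(\log x)^{-2},
$$
which dominates.

\subsection{Preliminary lemmas}
From now on $\theta=7/10$, and we put
$$
U=x^{7/10}=Q^{k+1}.
$$
We write $A_1\lesssim A_2$ if $A_1\ll_\epsilon x^\epsilon A_2$ for every $\epsilon>0$. For $1\le L\le x^{O(1)}$, a \emph{polynomial of length $L$} is a sum
$$
F(\chi)=L^{-1/2}\sum_{n\ll L}a_n\chi(n),\qquad |a_n|\lesssim1,
$$
whose coefficients do not depend on $\ell$. By the divisor bound, a product of boundedly many polynomials is again a polynomial, and the lengths multiply. Orthogonality gives
\begin{equation}\label{EqnMVT}
\sum_\chi|F(\chi)|^2\lesssim U+L .
\end{equation}
Let $\E$ denote the average over $\ell$, and put $\|F\|_s=\big(\E\sum_{\chi\ne\chi_0}|F(\chi)|^s\big)^{1/s}$.

We quote two results. The first is Zhao's large sieve \cite[Section 5]{Zhao}. For $j\ge1$, $\kappa=2^{j-1}$, $K\ge 1$ and any complex numbers $a_n$, it gives
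\begin{equation}\label{EqnZhao}
\sum_{h\le2Q}\ \sideset{}{^*}\sum_{\chi\bmod h^j}\Big|\sum_{n\le K}a_n\chi(n)\Big|^2\ll_{j,\epsilon}(KQ)^\epsilon\big(Q^{j+1}+KQ^{1-1/\kappa}+K^{1-1/\kappa}Q^{1+j/\kappa}\big)\sum_{n\le K}|a_n|^2 .
\end{equation}
The star restricts the sum to primitive characters. For $j=1$ this is the classical large sieve.

The second is the fourth moment bound of Cochrane and Shi \cite{CS}. For any modulus $h$ and any set $I$ of consecutive integers,
\begin{equation}\label{EqnFourth}
\sum_{\chi\bmod h,\ \chi\ne\chi_0}\Big|\sum_{n\in I}\chi(n)\Big|^4\ll_\epsilon h^{1+\epsilon}(\#I)^2 .
\end{equation}

\begin{lemma}[Mean values]\label{LemmaMean}
Define $\delta>0$ by $x^\delta=Q^{1/2^{k-1}}$, and let $F$ be a polynomial of length $L$. Then:
\begin{itemize}
\item[(i)] $\|F\|_2^2\lesssim x^{-\delta}(U+L)$;
\item[(ii)] $\|BF\|_2^2\lesssim U+x^{1/2}L$;
\item[(iii)] $\|F\|_4\lesssim(1+|t|)U^{1/4}$ if $F(\chi)=L^{-1/2}\sum_{L\le n<2L}n^{it}\chi(n)$ with $t\in\R$.
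\end{itemize}
\end{lemma}
\begin{proof}
(i) Each $\chi\ne\chi_0$ is a primitive character modulo $\ell^j$ for some $1\le j\le k$. Apply \eqref{EqnZhao} with $K\asymp U+L$. Since $Q^j\ll K/Q$, all three terms in the bracket are $O(KQ^{1-1/\kappa})$. Now divide by the number of primes $\ell$, which is $\gg Q/\log x$.

(ii) Fix $\ell$. By orthogonality, $\sum_\chi|BF|^2$ is a weighted count of the solutions of $p_1^2n_1\equiv p_2^2n_2 \bmod\ell^k$ in integers prime to $\ell$. So it does not decrease if we replace $a_n$ by $|a_n|$ and $B$ by $B_0(\chi)=x^{-1/4}\sum_{n\le x^{1/2}}\chi(n)^2$. After this change, the two characters with $\chi^2=\chi_0$ contribute $\lesssim x^{1/2}L$. By \eqref{EqnFourth} and \eqref{EqnMVT}, the others contribute at most
$$
\Big(\sum_{\chi^2\ne\chi_0}|B_0|^4\Big)^{1/2}\Big(\sum_\chi|F|^4\Big)^{1/2}\lesssim U^{1/2}(U+L^2)^{1/2}\le U+x^{1/2}L .
$$

(iii) This follows from \eqref{EqnFourth} by partial summation and Minkowski's inequality.
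\end{proof}

The next lemma is a form of Huxley's large values estimate \cite{Huxley}. For our moduli, his subdivision argument has a short analogue using cosets.

\begin{lemma}[Large values]\label{LemmaLarge}
Let $F$ be a polynomial of length $L$. For each $\ell$,
$$
\sum_{\chi:\ |F(\chi)|>U^{1/4}}|F(\chi)|^2\lesssim L\qquad\text{and}\qquad\sum_{\chi:\ |F(\chi)|\le U^{1/4}}|F(\chi)|^6\lesssim UL .
$$
\end{lemma}
\begin{proof}
Let $V\ge1$ and $\epsilon>0$. For $0\le j\le k$, the characters of conductor dividing $\ell^j$ form a subgroup of index at most $\ell^{k-j}$. Suppose that one of its cosets contains $J\ge1$ characters with $|F(\chi)|>V$.

We use Bombieri's inequality \cite[Chapter 1]{Montgomery},
$$
\sum_i|\langle\mathbf a,\mathbf v_i\rangle|^2\le\langle\mathbf a,\mathbf a\rangle\max_i\sum_{h}|\langle\mathbf v_i,\mathbf v_h\rangle| .
$$
Together with the P\'olya--Vinogradov inequality, it gives $JV^2\le x^\epsilon\big(L+(J-1)\ell^{j/2}\big)$ for large $x$. Hence $J\le2x^\epsilon LV^{-2}$ if $2x^\epsilon\ell^{j/2}\le V^2$. The same holds if $j=0$, since then $J=1$.

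Choose the largest $j\le k$ satisfying one of these two conditions. Either $j=k$ and there is a single coset, or $\ell^{j+1}>V^4/(4x^{2\epsilon})$ and there are at most $\ell^{k-j}\ll x^{2\epsilon}UV^{-4}$ cosets. Therefore
$$
\#\{\chi : |F(\chi)|>V\}\lesssim LV^{-2}+ULV^{-6}.
$$
Both claims follow by summing over dyadic values of $V$. The characters with $|F(\chi)|\le1$ contribute $O(U)$ to the second sum.
\end{proof}

\begin{lemma}[Products of three polynomials]\label{LemmaTri}
Let $F_1,F_2,F_3$ be polynomials of lengths $L_1,L_2,L_3$, with $L_1L_2L_3\asymp x$. Assume that either
\begin{itemize}
\item[(a)] $x^{1/5}\ll L_1L_2\le x^{3/10}$, or
\item[(b)] $L_1L_2>x^{3/10}$ and $L_2\le L_1\le x^{1/5}$.
\end{itemize}
Then $\|BF_1F_2F_3\|_1\lesssim x^{3/4-\delta/4}$.
\end{lemma}
\begin{proof}
In case (a) we have $x^{1/2}L_1L_2\gg U$ and $L_3\gg U$. So Lemma \ref{LemmaMean} gives
$$
\|BF_1F_2\|_2\,\|F_3\|_2\lesssim(x^{1/2}L_1L_2)^{1/2}(x^{-\delta}L_3)^{1/2}\ll x^{3/4-\delta/2}.
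$$

In case (b) we have $x^{3/5}\ll L_3\ll U$. Lemma \ref{LemmaMean} now gives $\|BF_i\|_2^2\lesssim U$ for $i=1,2$, and $\|F_3\|_2^2\lesssim x^{-\delta}U$. We cover the pairs $(\ell,\chi)$ with $\chi\ne\chi_0$ by four sets.

\emph{First set: $|F_3|\le U^{1/4}$.} On this set, H\"older's inequality and Lemma \ref{LemmaLarge} give
$$
\E\sum|F_3|^{8/3}\le\Big(\E\sum|F_3|^2\Big)^{5/6}\Big(\E\sum|F_3|^6\Big)^{1/6}\lesssim x^{-5\delta/6}UL_3^{1/6}.
$$
Also $\|F_2\|_8^8\lesssim U+L_2^4$ by \eqref{EqnMVT}. Apply H\"older's inequality to $BF_1$, $F_2$, $F_3$ with exponents $2$, $8$, $8/3$. The contribution of the set is
$$
\lesssim x^{-5\delta/16}\,U^{7/8}(U+L_2^4)^{1/8}L_3^{1/16}.
$$
This is acceptable, because $UL_3^{1/16}\ll U^{17/16}<x^{3/4}$ and, using $L_3\ll x/L_2^2$,
$$
U^{7/8}L_2^{1/2}L_3^{1/16}\ll x^{27/40}L_2^{3/8}\le x^{3/4}.
$$

\emph{Second set: $\min\{|F_1|,|F_2|\}\le x^{1/20}$.} The contribution is at most
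$$
x^{1/20}\big(\|BF_1\|_2+\|BF_2\|_2\big)\|F_3\|_2\lesssim x^{1/20-\delta/2}U=x^{3/4-\delta/2}.
$$

\emph{Third set: $|F_3|>U^{1/4}$, $\min\{|F_1|,|F_2|\}>x^{1/20}$ and $\chi^2\ne\chi_0$.} Here $|F_1F_2|^2>x^{1/5}>U^{1/4}$. Lemma \ref{LemmaLarge}, applied to $(F_1F_2)^2$ and to $F_3$, shows that on this set
$$
\sum|F_1F_2|^4\lesssim(L_1L_2)^2\qquad\text{and}\qquad\sum|F_3|^2\lesssim L_3 .
$$
As a function of $\chi^2$, the square $B(\chi)^2$ is a polynomial of length $x$. So Lemma \ref{LemmaMean}(i) gives $\E\sum_{\chi^2\ne\chi_0}|B|^4\lesssim x^{1-\delta}$. By H\"older's inequality with exponents $4,4,2$, the contribution is
$$
\lesssim x^{(1-\delta)/4}(L_1L_2L_3)^{1/2}\ll x^{3/4-\delta/4}.
$$

\emph{Fourth set: $\chi$ is quadratic.} There is one such character for each $\ell$. Since $L_3^2\gg U$, the average of $|F_3|$ over these characters is at most $\|F_3^2\|_2^{1/2}\lesssim x^{-\delta/4}L_3^{1/2}$. The trivial bound $|BF_1F_2|\lesssim x^{1/4}(L_1L_2)^{1/2}$ completes the proof.
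\end{proof}

\subsection{A minorant for the primes}
Let $z=x^{3/10}$, and let $\rho$ be the indicator function of the positive integers with no prime factor $\le z$. Put
$$
f=2\rho-\tfrac12\,\rho*\rho,\qquad\text{so that}\qquad f(n)=\rho(n)\big(2-\tau(n)/2\big).
$$
Fix a non-zero smooth function $0\le\Phi\le1$ with compact support in $(1,2)$, and let
$$
S(\chi)=x^{-1/2}\sum_nf(n)\Phi(n/x)\chi(n).
$$

\begin{lemma}\label{LemmaMain}
For large $x$ we have $S(\chi_0)\gg x^{1/2}/\log x$.
\end{lemma}
\begin{proof}
Since $\ell\le z$, the function $f$ is supported on integers prime to $\ell$. An integer $n\in(x,2x)$ with $\rho(n)=1$ has at most three prime factors, counted with multiplicity. We have $f(n)=1$ if it has one, $f(n)\ge0$ if it has two, and $f(n)\ge-2$ if it has three.

Put $A=x(\log x)^{-1}\int\Phi$. By the prime number theorem, the primes contribute $(1+o(1))A$ to $x^{1/2}S(\chi_0)$.

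If $n=p_1p_2p_3$ with $z<p_1\le p_2\le p_3$, then $p_1$ and $p_2$ lie in $(z,2x^{7/20}]$. For given $p_1,p_2$ in this range, the sum of $\Phi(n/x)$ over $p_3$ is at most $(10/3+o(1))A/(p_1p_2)$. By Mertens' theorem, these integers have total weight at most
$$
\Big(\frac{10}{3}\big(\log\tfrac76\big)^2+o(1)\Big)A<\frac{A}{10}.
$$
Hence $x^{1/2}S(\chi_0)\ge(4/5+o(1))A$.
\end{proof}

\begin{lemma}\label{LemmaError}
We have $\|BS\|_1\lesssim x^{3/4-\delta/4}$.
\end{lemma}
\begin{proof}
For $j=1,2$ define $\mu_j$ by $\sum_d\mu_j(d)d^{-s}=\prod_{p\le z}(1-p^{-s})^j$. Put $\tau_1=1$ and $\tau_2=\tau$. Then $\rho=\mu_1*\tau_1$ and $\rho*\rho=\mu_2*\tau_2$. So it suffices to prove the bound with $S$ replaced by
$$
x^{-1/2}\sum_{d,n}\mu_j(d)\tau_j(n)\Phi(dn/x)\chi(dn),\qquad j=1,2.
$$
We split all variables into ranges $[L,2L)$ with $L$ a power of $2$, and keep only the boxes that contain a term of the sum. We then remove $\Phi$ by writing $\Phi(y)=\int\widetilde\Phi(t)y^{it}\,dt$, where $\widetilde\Phi$ decays faster than any power of $|t|$.

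\emph{Terms with $d\le x^{1/5}$.} If $j=2$, write $\tau_2=1*1$. We obtain products $FG_1G_2$, where $F$ has length at most $x^{1/5}$ and $G_1,G_2$ are as in Lemma \ref{LemmaMean}(iii), with $G_2=1$ if $j=1$. By that lemma,
$$
\|BFG_1G_2\|_1\le\|BF\|_2\|G_1\|_4\|G_2\|_4\lesssim(1+|t|)^2U .
$$
This is acceptable, as $U=x^{3/4-1/20}$ and $\delta<1/5$.

\emph{Terms with $d>x^{1/5}$.} Consider the \emph{labels} $2p+i$, where $p\le z$ is prime and $1\le i\le j$. They are distinct integers. For a set $\Sigma$ of labels, let $d(\Sigma)$ be the product of the underlying primes, with multiplicity. Then
$$
\mu_j(d)=\sum_{d(\Sigma)=d}(-1)^{\#\Sigma}.
$$
Read the elements of $\Sigma$ in decreasing order, and stop when the product first exceeds $x^{1/5}$. This decomposes $\Sigma$ uniquely as $\Sigma_1\cup\{\sigma\}\cup\Sigma_3$, where $d_1=d(\Sigma_1)$ and $d_2=d(\{\sigma\})$ satisfy
\begin{equation}\label{EqnCross}
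d_1\le x^{1/5},\qquad d_1d_2>\lfloor x^{1/5}\rfloor,\qquad\min\Sigma_1>\sigma,\qquad\sigma>\max\Sigma_3 .
\end{equation}
Here $\min\emptyset=\lfloor x\rfloor$ and $\max\emptyset=1$.

Put $d_3=d(\Sigma_3)n$, and let $L_1,L_2,L_3$ be the dyadic sizes of $d_1,d_2,d_3$. We have $d_2\le z$, and either $d_1=1$ or $d_2\le d_1$. Therefore each box satisfies condition (a) or (b) of Lemma \ref{LemmaTri}.

It remains to separate the variables in the last three conditions of \eqref{EqnCross}. Each has the form $u>v$, with positive integers $u,v\le x$. Take the continuous function that vanishes outside $[0,1+\log x]$, equals $1$ on $[1/(2x),\log x]$, and is linear on the two remaining intervals. Its Fourier transform is $O(\min\{\log x,|t|^{-1},xt^{-2}\})$. Fourier inversion at the point $\log(u/v)$ gives
$$
\mathbf 1_{u>v}=\int_\R\beta(t)(u/v)^{it}\,dt\qquad\text{with}\qquad\int_\R|\beta(t)|\,dt\ll\log x .
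$$
Apply this identity three times. The sum over a box becomes an integral, of total mass $O((\log x)^3)$, of products $F_1F_2F_3$ of polynomials in $d_1,d_2,d_3$. Their coefficients are bounded by divisor functions, uniformly in the variables of integration. Lemma \ref{LemmaTri} gives the result.
\end{proof}

\subsection{Proof of Proposition \ref{PropPrimes}}
By Lemma \ref{LemmaError}, there is a prime $\ell\in(Q,2Q]$ with $\sum_{\chi\ne\chi_0}|B(\chi)S(\chi)|\lesssim x^{3/4-\delta/4}$. By Lemma \ref{LemmaMain}, we have $B(\chi_0)S(\chi_0)\gg x^{3/4}(\log x)^{-2}$. Hence
$$
\sum_{p\in\Pcal}\ \sum_{n\equiv p^2\bmod\ell^k}f(n)\Phi(n/x)=\frac{x^{3/4}}{\varphi(\ell^k)}\sum_\chi\overline{B(\chi)}S(\chi)\gg\frac{x^{3/2}}{Q^k(\log x)^2}.
$$
For $n>1$ we have $f(n)\le1$, and $f(n)\le0$ unless $n$ is a prime or the square of a prime. Squares do not occur in the sum. Indeed, $n=h^2$ would give $\ell^k\mid h+p$ or $\ell^k\mid h-p$, whereas $0<h\pm p<3x^{1/2}<\ell^k$. So the left-hand side is at most the number of pairs $(p,q)$ in the proposition. \qed

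\end{document}
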